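\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Controlled Floyd Separation and a Double of the Lamplighter Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Das and Mj: there is a finitely generated group $G$ such that \\
1) its finitely presented subgroups are hyperbolic, \\
2) uncountably many of its geodesic rays are pairwise Floyd separated with respect to quasigeodesics, \\
3) it is not hyperbolic relative to proper subgroups, \\
4) it is a direct limit of hyperbolic CAT(0) cubulated groups, \\
5) its Floyd boundary is a point.

Our example is the double of the lamplighter group along every third lamp of a half-line. It is a direct limit of virtually free groups, and the proof needs neither small cancellation theory nor asymptotic cones. A supplementary section applies the same arguments to doubles of free groups, including the original example.
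\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we give an elementary proof of the main theorem of Das and Mj \cite{dm}. They found a group whose Floyd boundary is trivial, although many of its rays stay apart when Floyd distance is measured along quasigeodesics only. We show that the following explicit group has all five properties in their theorem:
\begin{equation}\label{pres}
G=\big\langle a,t,u \ \big|\ a^2,\ [a,t^iat^{-i}],\ [a,u^iau^{-i}],\ t^{3i}at^{-3i}=u^{3i}au^{-3i}\quad (i\ge 1)\big\rangle .
\end{equation}

\begin{theorem}\label{main}
For the group $G$ above and any scaling function, the following hold.
\begin{enumerate}
\item Finitely presented subgroups of $G$ are virtually free, hence hyperbolic. See Proposition \ref{subgp}.
\item There are uncountably many geodesic rays from the identity, any two of which are Floyd separated with respect to quasigeodesics. They are the rays of an undistorted free subgroup of rank two that is quasiconvex with respect to quasigeodesics. See Corollary \ref{rays}.
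\item There is no collection of proper subgroups relative to which $G$ is hyperbolic. See Theorem \ref{nrh}.
\item $G$ is a direct limit of hyperbolic groups that act geometrically on CAT(0) cube complexes, in fact on trees. See Proposition \ref{limit}.
\item The Floyd boundary of $G$ is a single point. See Theorem \ref{trivial}.
\end{enumerate}
\end{theorem}

The group $G$ consists of two lamplighter groups glued along an infinite group $C$ of lamps. Since $C$ is \emph{locally finite}, the truncations of \eqref{pres} are virtually free, which gives (1) and (4). Since $C$ is \emph{infinite}, the two factors cannot be told apart at infinity, which gives (3) and (5). Since $C$ \emph{meets some of its conjugates trivially}, a counting argument in the Bass--Serre tree gives (2).

The tools we use are:
\begin{enumerate}
\item Bass--Serre theory \cite{serre}.
\item For (3) only, two standard facts on peripheral subgroups (Theorem \ref{periph}).
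\end{enumerate}

The proof is complete at the end of Section \ref{sec:floyd}. Section \ref{sec:free} is a supplement for the reader who wants a torsion-free example, or the particular group of \cite{dm}.

\subsection{History of the Problem}
Floyd's boundary dates from \cite{floyd}. Gerasimov \cite{ger} proved that it is non-trivial for non-elementary relatively hyperbolic groups and suitable scaling functions. The converse is Problem 7.11 of Olshanskii, Osin and Sapir \cite{oos}. Das and Mj showed that the converse fails if non-triviality is weakened to Floyd separation with respect to quasigeodesics. Their group is the double of a free group along an infinitely generated malnormal subgroup. They build the subgroup by graphical small cancellation, verify a graded small cancellation condition for the double, and then argue in its asymptotic cones. They also use the combination theorem \cite{bf} and Gersten's subgroup theorem \cite{gersten}. Other small cancellation groups that have Morse elements and are not relatively hyperbolic appear in work of Gruber and Sisto \cite{gs}.

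The idea of doubling along an infinitely generated subgroup is taken from \cite{dm}. Our other ingredients also have precedents.
\begin{itemize}
\item It is well known that the lamplighter group is a limit of HNN extensions of finite groups; compare \cite[Appendix B]{bgh}.
\item The argument for (3) is that of Behrstock, Dru\c tu and Mosher \cite[Proposition 5.5]{bdm}.
\item Proposition \ref{morse} is a variant of the theorem of Dru\c tu, Mozes and Sapir \cite{dms} that loxodromic elements of acylindrical actions on trees are Morse.
\item Property (5) also follows from Levcovitz's theorem on thick groups \cite{lev}. We prove it directly, and Lemma \ref{fixed} shares with his proof the device of escaping to infinity along a ray.
\end{itemize}
The contribution here is the choice of a group for which every step is short.

\subsection{Notation}
\begin{enumerate}
\item $\Gamma$ is the Cayley graph of the group at hand for a finite generating set $S$. Its metric is $d$, and $|g|=d(1,g)$.
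\item $\ell(\sigma)$ is the length of a path $\sigma$, and $l_f(\sigma)$ is its Floyd length.
\item $a_i=t^iat^{-i}$ and $a_i'=u^iau^{-i}$ for $i\in\Z$.
\end{enumerate}

\section{Preliminaries}

A path $\gamma$ in $\Gamma$ is a \emph{$(\kappa,\kappa)$-quasigeodesic} if
$$\kappa^{-1}|s-s'|-\kappa\le d(\gamma(s),\gamma(s'))\le\kappa|s-s'|+\kappa$$
for all $s,s'$. An edge path is \emph{$c$-tame} if each subpath $\sigma$, with endpoints $y,y'$, has $\ell(\sigma)\le c\,d(y,y')+c$. Every $(\kappa,\kappa)$-quasigeodesic between vertices is within Hausdorff distance $c$ of a $c$-tame edge path with the same endpoints, where $c\ge1$ depends only on $\kappa$. To see this, join by geodesics the vertices nearest to its values at integer times (compare \cite[III.H.1.11]{bh}).

\subsection{Relative Hyperbolicity}
We refer to \cite{bowditch,osin} for the definition. Conjugates of members of the distinguished collection are called \emph{peripheral}.

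\begin{theorem}\label{periph}
In a finitely generated relatively hyperbolic group:
\begin{enumerate}
\item distinct peripheral subgroups have finite intersection \cite[Proposition 2.36]{osin};
\item a subgroup with no non-abelian free subgroup is finite, is virtually cyclic, or lies in a peripheral subgroup \cite{tukia,bowditch}.
\end{enumerate}
\end{theorem}

\subsection{Floyd Boundary and Controlled Floyd Separation}
A \emph{scaling function} is a summable $f:\{0,1,2,\dots\}\to(0,\infty)$ with $\lambda\le f(n+1)/f(n)\le1$ for some $\lambda>0$ and all $n$. Give the edge $[g,h]$ the \emph{Floyd length} $f(\min\{|g|,|h|\})$, and let $d_f$ be the resulting path metric. The points added to $\Gamma$ in the completion form the \emph{Floyd boundary} $\partial_f\Gamma$. Each is a limit of vertices $g$ with $|g|\to\infty$. Left multiplication by a generator is $\lambda^{-1}$-Lipschitz for $d_f$, so the group acts on the completion by homeomorphisms.

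For an integer $R\ge0$ put
$$\theta(R)=\sum_{n\ge0}f(\max\{n,R\}).$$
Then $Rf(R)\le\theta(R)$, and $\theta(R)\to0$ as $R\to\infty$ by dominated convergence. For a finite or infinite edge path $\sigma$ with vertices $y_0,y_1,\dots$, the definition gives
\begin{equation}\label{tail}
|y_n|\ge\max\{n,R\}\ \text{ for all }n\quad\Longrightarrow\quad l_f(\sigma)\le\theta(R).
\end{equation}
This applies in particular to the part of a geodesic from $1$ that lies beyond distance $R$. Hence geodesic rays from $1$ converge to points of $\partial_f\Gamma$.

\begin{defn}[\cite{dm}]
Geodesic rays $r,r'$ from $1$ are \textbf{Floyd separated with respect to quasigeodesics} if, for each $\kappa\ge1$,
$$\liminf_{m,n\to\infty}\ \inf\{l_f(\gamma):\gamma\text{ is a $(\kappa,\kappa)$-quasigeodesic from $r(m)$ to $r'(n)$}\}>0.$$
A subgroup $H$ is \textbf{quasiconvex with respect to quasigeodesics} if, for each $\kappa\geq 1$, all $(\kappa,\kappa)$-quasigeodesics with endpoints in $H$ lie in one bounded neighborhood of $H$.
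\end{defn}

\subsection{Amalgams}\label{sec:tree}
Suppose $A*_KA'$ has a finite generating set $S\subset A\cup A'$. Its Bass--Serre tree $T$ has an edge $gK$ of length one joining $gA$ to $gA'$, for each coset $gK$. Let $o$ be the midpoint of the edge $K$, so that $vo=go$ exactly when $v\in gK$. Adjacent vertices $g,g'$ of $\Gamma$ give equal or adjacent edges $gK,g'K$ of $T$. Therefore:
\begin{enumerate}
\item[(T1)] $d_T(go,g'o)\le d(g,g')$ for all $g,g'$.
\item[(T2)] If the segment $[yo,y'o]$ passes through $g_1o,\dots,g_ko$ in this order, then every edge path in $\Gamma$ from $y$ to $y'$ visits $g_1K,\dots,g_kK$ in this order.
\end{enumerate}

\section{The Main Example}

\subsection{The Lamplighter Group}
Let
$$L=(\Z/2)\wr\Z=\langle a,t\mid a^2,\ [a,a_i]\ (i\ge1)\rangle .$$
An element of $L$ is a finite set of lit lamps in $\Z$ together with a position of the lamplighter. Right multiplication by $t^{\pm1}$ moves the lamplighter one step, and right multiplication by $a$ switches the lamp at the current position. The elements $a_i$ form a basis of $\bigoplus_\Z\Z/2$. An element in which lamp $i$ is lit has length greater than $|i|$. The word $t^iat^{-i}$ is geodesic, because the lamplighter must walk to $i$, switch the lamp, and return.

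Put $C=\langle a_0,a_3,a_6,\dots\rangle$. Conjugation by $t^k$ shifts indices by $k$, so
\begin{equation}\label{disjoint}
C\cap t^kCt^{-k}=\{1\}\qquad\text{for }k=\pm1,\pm2.
\end{equation}

\subsection{Doubling}
Let $L'$ be a second copy of $L$, with $u$ in place of $t$. The double $G=L*_CL'$ has the presentation \eqref{pres}. We take $S=\{a,t,u\}$.

Sending $u$ to $t$ defines a retraction $G\to L$ that does not increase length. So $L$, and likewise $L'$, is isometrically embedded in $G$. Killing $a$ maps $G$ onto the free group on $t,u$ without increasing length. So every reduced word in $t,u$ is geodesic in $G$.

\begin{prop}\label{limit}
$G$ is the direct limit of a sequence $G_1\to G_2\to\cdots$ of groups that act geometrically on locally finite trees. In particular each $G_n$ is virtually free, hyperbolic and CAT(0) cubulated.
\end{prop}

\begin{proof}
The group $L_n=\langle a,t\mid a^2,\ [a,a_i]\ (1\le i\le3n)\rangle$ is the HNN extension of $\langle a_0,\dots,a_{3n}\rangle\cong(\Z/2)^{3n+1}$ in which $t$ conjugates $a_i$ to $a_{i+1}$ for $0\le i<3n$. Let $G_n$ be the double of $L_n$ along $\langle a_0,a_3,\dots,a_{3n}\rangle$. It is the fundamental group of a finite graph of finite groups, so it acts properly and cocompactly on a locally finite tree. The defining relations of the $G_n$ increase with $n$ and exhaust those of \eqref{pres}.
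\end{proof}

\subsection{Subgroups of $G$}

\begin{prop}\label{subgp}
Every finitely presented subgroup $Q$ of $G$ embeds in some $G_n$. Hence $Q$ is virtually free, and so hyperbolic.
\end{prop}

\begin{proof}
Write the generators of $Q$ as words in $S$. The finitely many relators of $Q$ hold in $G_n$ for some $n$. This gives a homomorphism $Q\to G_n$ whose composition with $G_n\to G$ is the inclusion, so it is injective.
\end{proof}

\section{Non Relative Hyperbolicity}

\begin{theorem}\label{nrh}
If $G$ is hyperbolic relative to a collection $\mathcal P$, then $G\in\mathcal P$.
\end{theorem}

\begin{proof}
The groups $L$ and $L'$ are metabelian. They are neither finite nor virtually cyclic, since they contain the infinite torsion group $C$. By Theorem \ref{periph}(2) they lie in peripheral subgroups $P$ and $P'$. As $C\subset P\cap P'$, Theorem \ref{periph}(1) gives $P=P'$. Thus $P\supset\langle L,L'\rangle=G$.
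\end{proof}

\section{Controlled Floyd Separation}

The argument of this section applies to any amalgam $A*_KA'$ as in Section \ref{sec:tree} that has generators $t\in S\cap A$ and $u\in S\cap A'$ with
\begin{equation}\label{star}
K\ne\{1\},\qquad K\cap xKx^{-1}=\{1\}\ \text{ for all }x\in X:=\{t^{\pm1},t^{\pm2},u^{\pm1},u^{\pm2}\}.
\end{equation}
By \eqref{disjoint}, our group $G$ is of this kind. Let $H=\langle tu,ut\rangle$. Each infinite reduced word $\xi$ in the \emph{blocks} $(tu)^{\pm1},(ut)^{\pm1}$ labels an edge path $r_\xi$ starting at $1$.

\begin{theorem}\label{sep}
Assume \eqref{star}. Then $H$ is free of rank two, undistorted, and quasiconvex with respect to quasigeodesics. If $\xi\ne\eta$ and $r_\xi,r_\eta$ are geodesic, then they are Floyd separated with respect to quasigeodesics, for every scaling function.
\end{theorem}

Call a word in $t^{\pm1},u^{\pm1}$ \emph{admissible} if it is reduced and no letter occurs three times in a row. A finite edge path $\alpha$ is admissible if its label is. The label then has the form $x_1\cdots x_m$, where the $x_i\in X$ are alternately powers of $t$ and of $u$. Let $g_0$ be the initial vertex of $\alpha$ and put $g_i=g_0x_1\cdots x_i$. By \eqref{star} no $x_i$ lies in $K$, so $g_0K,\dots,g_mK$ are the successive edges of a geodesic in $T$. With (T1) this gives
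\begin{equation}\label{qi}
|i-j|=d_T(g_io,g_jo)\le d(g_i,g_j)\le2|i-j|.
\end{equation}

\begin{prop}\label{morse}
For each $\kappa$ there is $D$ with the following property. If $\alpha$ is an admissible path, then every $(\kappa,\kappa)$-quasigeodesic with the same endpoints is within Hausdorff distance $D$ of $\alpha$.
\end{prop}

\begin{proof}
It suffices to bound, in terms of $c$, the Hausdorff distance between $Y=\{g_0,\dots,g_m\}$ and a $c$-tame edge path $\gamma$ from $g_0$ to $g_m$.

\smallskip
\noindent\textbf{Step 1: Away from $Y$, consecutive cosets are far apart.}
For $x\in X$ the map $(k,k')\mapsto k^{-1}xk'$ is injective on $K\times K$, because $K\cap xKx^{-1}=\{1\}$. Balls in $\Gamma$ are finite. So there is an integer $R\ge1$, depending only on $c$, such that $|k^{-1}xk'|\ge4c$ whenever $x\in X$, $k,k'\in K$ and $|k|\ge R$. Writing $v=g_nk$ and $v'=g_nx_{n+1}k'$, we get
\begin{equation}\label{slow}
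v\in g_nK,\quad v'\in g_{n+1}K,\quad d(v,Y)\ge R\quad\Longrightarrow\quad d(v,v')\ge4c.
\end{equation}

\noindent\textbf{Step 2: $\gamma$ is close to $Y$.}
Consider a vertex of $\gamma$ farther than $R$ from $Y$. It lies on a subpath $\sigma$ that stays at distance at least $R$ from $Y$ and whose endpoints $y,y'$ satisfy $d(y,g_i)=d(y',g_j)=R$ for some $i,j$. Reversing $\sigma$ if necessary, assume $N=j-i\ge0$.

By (T1), the points $yo$ and $y'o$ are within $R$ of $g_io$ and $g_jo$ respectively. If $N>2R$, the segment $[yo,y'o]$ therefore passes through $g_{i+R}o,\dots,g_{j-R}o$ in order. By (T2) and \eqref{slow} we obtain the first inequality below, which is trivial if $N\le2R$. The second follows from tameness and \eqref{qi}:
$$4c(N-2R)\le\ell(\sigma)\le c(2N+2R)+c.$$
Hence $N\le5R$ and $\ell(\sigma)\le c(12R+1)$. So every vertex of $\gamma$ is within $D_0=R+c(12R+1)$ of $Y$.

\smallskip
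\noindent\textbf{Step 3: $Y$ is close to $\gamma$.}
By (T2), $\gamma$ has a vertex $v$ in any given coset $g_nK$. Choose $j$ with $d(v,g_j)\le D_0$. Then $|n-j|=d_T(vo,g_jo)\le D_0$, so $d(v,g_n)\le3D_0$ by \eqref{qi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
The four blocks begin with four different letters, so no cancellation occurs in a reduced product of blocks. Each block involves both $t$ and $u$, so such a product is admissible. A reduced product $h$ of $n$ blocks has $m\ge n$ syllables, and \eqref{qi} gives $n\le|h|\le2n$. Thus $H$ is free on $tu,ut$ and undistorted. Any two elements of $H$ are joined by an admissible path within distance $1$ of $H$, so Proposition \ref{morse} gives quasiconvexity.

Now let $h\in H$ be the longest product of blocks with which both $\xi$ and $\eta$ begin. For large $m,n$, the path from $r_\xi(m)$ back to $h$ and then out to $r_\eta(n)$ is admissible. By Proposition \ref{morse}, every $(\kappa,\kappa)$-quasigeodesic $\gamma$ between these two points passes within $D$ of $h$. Fix an integer $\rho\ge|h|+D$. If $n>\rho$, then $\gamma$ crosses an edge between the spheres of radii $\rho$ and $\rho+1$ about $1$. Hence $l_f(\gamma)\ge f(\rho)>0$.
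\end{proof}

In $G$ every reduced word in $t,u$ is geodesic, so we obtain:

\begin{cor}\label{rays}
In $G=L*_CL'$, the uncountably many paths $r_\xi$ are geodesic rays, pairwise Floyd separated with respect to quasigeodesics. The subgroup $H$ is free of rank two, undistorted, and quasiconvex with respect to quasigeodesics.
\end{cor}

\section{Triviality of Floyd Boundary}\label{sec:floyd}

\begin{theorem}\label{trivial}
For every scaling function, the Floyd boundary of $G$ is a single point.
\end{theorem}

We first reduce the theorem to finding a fixed point.

\begin{lemma}\label{fixed}
Suppose a group with finite generating set $S$ has a homomorphism $e$ to $\Z$ with $|e(s)|\le1$ for all $s\in S$, and $e(t)=1$ for some $t\in S$. Suppose $t^n$ and $t^{-n}$ converge to the same point $z\in\partial_f\Gamma$, and the whole group fixes $z$. Then $\partial_f\Gamma=\{z\}$.
\end{lemma}

\begin{proof}
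Given $g$, choose $\epsilon=\pm1$ with $\epsilon\,e(g)\ge0$. The path $y_n=gt^{\epsilon n}$ converges to $gz=z$. We have $|y_n|\ge|e(y_n)|\ge n$ and $|y_n|\ge|g|-n$, hence also $|y_n|\ge|g|/2$. By \eqref{tail}, $d_f(g,z)\le\theta(\lfloor|g|/2\rfloor)$, and this tends to $0$ as $|g|\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trivial}]
Let $z=\lim t^n$ and let $n\ge1$. The geodesic from $1$ labeled $t^{\pm n}at^{\mp n}$ passes through $t^{\pm n}$ and ends at $a_{\pm n}$. By \eqref{tail},
$$d_f(t^n,a_n)\le\theta(n),\qquad d_f(t^{-n},a_{-n})\le\theta(n).$$
Next, travel from $a_n$ to $a_{-n}$ along the word $(t^{-n}at^n)(t^nat^{-n})$, which first lights lamp $-n$ and then puts out lamp $n$. This path has $4n+2$ edges, and at each vertex one of the lamps $\pm n$ is lit. So
$$d_f(a_n,a_{-n})\le(4n+2)f(n)\le6\theta(n).$$
Thus $t^n$, $t^{-n}$ and $a_n$ all converge to $z$. In the same way $u^n$ and $a'_n$ have a common limit, which is also $z$ because $a'_{3n}=a_{3n}$.

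It follows that $t$ and $u$ fix $z$. So does $a$, since $aa_n=a_na$ is adjacent to $a_n$. Now apply Lemma \ref{fixed} with $e(a)=0$ and $e(t)=e(u)=1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Doubles of Free Groups}\label{sec:free}

This section is not needed for Theorem \ref{main}. Let $F$ be free of rank two and let $F'$ be a copy of it. The group of \cite{dm} is a double of the following kind.

\begin{theorem}\label{free}
Let $K$ be a proper malnormal subgroup of $F$ whose limit set is all of $\partial F$. Then the torsion-free group $\widehat G=F*_KF'$ has the five properties listed in the abstract. It contains an undistorted free subgroup of rank two that is quasiconvex with respect to quasigeodesics. Such subgroups $K$ exist.
\end{theorem}

For this group we need three further published results, all of which are also invoked in \cite{dm}.
\begin{enumerate}
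\item[(a)] The double of $F$ along a finitely generated malnormal subgroup is hyperbolic \cite{bf}.
\item[(b)] Finitely presented subgroups of hyperbolic groups of cohomological dimension at most two are hyperbolic \cite{gersten}.
\item[(c)] If a finitely generated group is not virtually cyclic and is hyperbolic relative to proper subgroups, then its Floyd boundary has more than one point for some $f(n)=\lambda^n$ \cite[Proposition 3.4.6]{ger}.
\end{enumerate}

\begin{proof}
The subgroup $K$ is infinite. Being proper and malnormal, it has infinite index. Choose a basis $t,b$ of $F$ with $t\notin K$, and let $u,b'$ be its copy in $F'$. Take $S=\{t,b,u,b'\}$. Let $\pi:\widehat G\to F$ be the retraction that identifies the two copies, and let $e:\widehat G\to\Z$ send each generator to $1$. As before, $\pi$ shows that $F$ is isometrically embedded.

\smallskip
\noindent\textbf{Property 2.}
Malnormality gives $t^2\notin K$, and then gives \eqref{star}. The homomorphism $e$ shows that positive words are geodesic. Apply Theorem \ref{sep} to the uncountably many infinite positive words in $tu,ut$.

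\smallskip
\noindent\textbf{Properties 5 and 3.}
Let $p,q\in F$ with $|p|,|q|\ge R$. Choose $g\in F$ with $d(1,gK)\ge R$. The coset $gK$ also has full limit set, so it contains $v,w$ with $p\in[1,v]$ and $q\in[1,w]$ in the Cayley tree of $F$. The segments $[p,v]$ and $[q,w]$ each have Floyd length at most $\theta(R)$.

Since $v^{-1}w\in K$, the $F'$-copy of its reduced word labels a path $\sigma$ from $v$ to $w$ inside $gF'$. By (T2) every path from $1$ to $gF'$ meets $gK$, so $\sigma$ stays at distance at least $R$ from $1$. The map $\pi$ does not increase length and carries $\sigma$ onto the segment $[v,w]$. Cut $\sigma$ at the vertex whose image is nearest to $1$. Both halves, read from that vertex, satisfy the hypothesis of \eqref{tail}. Hence $d_f(p,q)\le4\theta(R)$.

So all sequences tending to infinity in $F$ converge to one point, which $F$ fixes. The same holds for $F'$, and the two points agree because $K$ is infinite. Lemma \ref{fixed} gives Property 5, and then (c) gives Property 3.

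\smallskip
\noindent\textbf{Properties 4 and 1.}
Write $K$ as an increasing union of finitely generated free factors $K_n$. These are malnormal in $K$, hence in $F$. So $\widehat G$ is the direct limit of the groups $F*_{K_n}F'$, which are hyperbolic by (a). Represent $K_n$ by an immersion of a finite graph $Z$ into the rose of $F$, and glue $Z\times[0,1]$ to two roses along its ends. The links of this compact square complex are bipartite and have no double edges. The complex is therefore non-positively curved, and $F*_{K_n}F'$ is cubulated and has cohomological dimension at most two. Property 1 follows from (b) and the proof of Proposition \ref{subgp}.

\smallskip
\noindent\textbf{Existence of $K$.}
We use folded graphs labeled by $t,b$, with a base vertex $*$, as in \cite{km}. List the reduced words as $w_1,w_2,\dots$. Starting from $Z_0=\{*\}$, we build finite connected folded graphs $Z_0\subset Z_1\subset\cdots$ in which
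\begin{enumerate}
\item[(i)] no closed path is labeled by a non-zero power of $t$;
\item[(ii)] no non-empty cyclically reduced word labels closed paths at two different vertices.
\end{enumerate}
By (i), for large $M$ and a suitable sign, the word $g=w_nt^{\pm M}b^{-1}$ is reduced and cannot be read from $*$ in $Z_{n-1}$. Where the reading stops, attach an arc carrying the rest of $g$. At the free end of the arc attach a loop labeled $t^Nb$, with $N$ greater than the number of edges so far. The resulting graph $Z_n$ is folded and satisfies (i), and $t^N$ can be read from only one of its vertices. A closed path with cyclically reduced label either stays in $Z_{n-1}$ or runs around the new loop. In the second case the label cyclically contains $t^{\pm N}$, and so determines the path. Thus (ii) persists.

Let $K=\bigcup_n\pi_1(Z_n,*)$. It omits $t$ by (i). It has full limit set, because the reduced word $gt^Nbg^{-1}\in K$ begins with $w_n$. If $K$ were not malnormal, some non-trivial element would fix two cosets of $K$. Its cyclic reduction would then label closed paths at two vertices of the Schreier graph of $K$. That graph is $\bigcup_n Z_n$ with trees attached, so both paths would lie in some $Z_n$, contrary to (ii).
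\end{proof}

\noindent\textbf{Concluding Remarks:}
Das and Mj reach Property 2 by showing that their group has a graded small cancellation presentation and that a particular subgroup of $K$ is quasiconvex with respect to quasigeodesics. We neither use nor reprove these two intermediate statements. Our subgroup $H$ acts freely on the Bass--Serre tree, whereas theirs fixes an edge, and this is why a count of cosets can replace asymptotic cones. All the groups considered here have trivial Floyd boundary, so none of them is a counterexample to \cite[Problem 7.11]{oos}.

\end{document}
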